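\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\title{Separation of analytic sets by rectangles of any Borel complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Pro}[thm]{Proposition}
\newtheorem{con}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbM}{\mathbb{M}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbX}{\mathbb{X}}
\newcommand{\bbY}{\mathbb{Y}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bS}{\mathbf{\Sigma}^0}
\newcommand{\bP}{\mathbf{\Pi}^0}
\newcommand{\bD}{\mathbf{\Delta}^0}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\dom}{\operatorname{dom}}

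\begin{document}
\maketitle

\begin{abstract}
For all Borel classes $\Gamma,\Gamma'$, the pairs of analytic sets that no $\Gamma\times\Gamma'$ rectangle separates have an antichain basis with one or two elements. We find the exact size of the basis in every finite dimension, and show that the result does not extend to Wadge classes. The same construction proves, for every countable $\xi\geq1$, the conjectures of Lecomte and Zelen\'y on countable unions of $\bS_\xi$ rectangles and on $\bS_\xi$-measurable colorings.
\end{abstract}

\section{Introduction}

By Lusin's theorem, if $A$ and $B$ are disjoint analytic subsets of a Polish space, then some Borel set separates $A$ from $B$, that is, contains $A$ and misses $B$ (we follow \cite{K95} for the classical theory). Louveau and Saint Raymond \cite{LSR87} found the obstruction to doing this at a given level of the Borel hierarchy: a single pair of sets maps continuously into every analytic pair that no $\bS_\xi$ set separates.

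In a product, one can also prescribe the shape of the separating set. Kechris, Solecki and Todor\v{c}evi\'c \cite{KST99} found a least analytic digraph without countable Borel coloring, and Lecomte \cite{L07} deduced a Hurewicz-like test for separation by a countable union of Borel rectangles. Such tests use the following quasi-order, which we state in any finite dimension $d$.

\begin{defi}
A \textbf{tuple} $\cX=((X_e)_{e<d},A,B)$ consists of Polish spaces $X_e$ and analytic sets $A,B\subseteq\prod_{e<d}X_e$. We write $\cX\leq\cX'$ if there are continuous maps $f_e:X_e\to X'_e$ whose product sends $A$ into $A'$ and $B$ into $B'$. A \textbf{basis} for a class of tuples is a subclass having an element below each element of the class.
\end{defi}

We write $\Gamma\times\Gamma'$ for the class of products of a set in $\Gamma$ and a set in $\Gamma'$, $\Gamma_\sigma$ for the class of countable unions of sets in $\Gamma$, and $\Pi_e$ for the projections. The \textbf{Borel classes} of rank $\xi$, for $1\leq\xi<\omega_1$, are the additive class $\bS_\xi$, the multiplicative class $\bP_\xi$ and the ambiguous class $\bD_\xi$. Lecomte and Zelen\'y \cite[Conjectures 1 and 2]{LZ14} proposed level-by-level versions of the two dichotomies above.

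\begin{con}\label{LZ} (Lecomte, Zelen\'y) Let $1\leq\xi<\omega_1$.
\begin{enumerate}
\item Among the analytic relations on zero-dimensional Polish spaces without $\bS_\xi$-measurable countable coloring, there is a least one under continuous homomorphisms.
\item Among the pairs of disjoint analytic sets that no $(\bS_\xi\times\bS_\xi)_\sigma$ set separates, there is a $\leq$-least one, on zero-dimensional spaces.
\end{enumerate}
\end{con}

They proved the first statement for $\xi\leq3$ and the second for $\xi\leq2$; see \cite{CMS18} for classical proofs at the second level. Zamora \cite[Theorem 1.3]{Z14} considered one rectangle. He obtained a finite antichain basis for non-separability by a $\Gamma\times\Gamma'$ set when $\Gamma,\Gamma'\in\{\bS_1,\bP_1,\bP_2\}$, and for $\bP_1\times\bS_2$. Lecomte \cite{L19} then treated $\bP_1\times\bP_\xi$ and $(\bS_1\times\bS_\xi)_\sigma$ for all $\xi$, using the representation theorem of Debs and Saint Raymond. Recently, Greenberg, Lecomte, Turetsky and Zelen\'y \cite{GLTZ26} proved a weak form of the first statement at all levels, in which the homomorphisms need not be continuous.

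Our main theorem removes the restrictions on the Borel classes and on the dimension.

\begin{thm}\label{Main}
Let $2\leq d<\omega$, let $\Gamma_0,\dots,\Gamma_{d-1}$ be Borel classes, and let $k$ be the number of $e<d$ such that $\Gamma_e$ is not multiplicative. There is an antichain $\mathcal C$ of exactly $k!$ tuples, made of zero-dimensional spaces and disjoint Borel sets, with the following property. For all Polish spaces $X_e$ (zero-dimensional if $\Gamma_e=\bD_1$) and all disjoint analytic $A,B\subseteq\prod_{e<d}X_e$, exactly one of the following holds:
\begin{enumerate}
\item $A$ is separable from $B$ by a $\Gamma_0\times\dots\times\Gamma_{d-1}$ set,
\item there is $\cE\in\mathcal C$ such that $\cE\leq((X_e)_{e<d},A,B)$.
\end{enumerate}
No basis has fewer elements.
\end{thm}

So in the plane there is a least example if one of the two classes is multiplicative, and there are two minimal examples otherwise. The next two results prove Conjecture \ref{LZ}.

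\begin{thm}\label{Unions}
Let $1\leq\xi,\eta<\omega_1$. There are zero-dimensional Polish spaces $\bbX,\bbY$ and disjoint Borel sets $\bbA,\bbB\subseteq\bbX\times\bbY$ such that, for all Polish spaces $X,Y$ and disjoint analytic $A,B\subseteq X\times Y$, exactly one of the following holds:
\begin{enumerate}
\item $A$ is separable from $B$ by a $(\bS_\xi\times\bS_\eta)_\sigma$ set,
\item $(\bbX,\bbY,\bbA,\bbB)\leq(X,Y,A,B)$.
\end{enumerate}
\end{thm}

\begin{thm}\label{Colors}
Let $1\leq\xi<\omega_1$. There is a Borel digraph $\bbG$ on a zero-dimensional Polish space $\bbX$ such that, for every analytic relation $G$ on a Polish space $X$, exactly one of the following holds:
\begin{enumerate}
\item $X$ is a countable union of $\bS_\xi$ sets $U$ such that $G\cap U^2=\emptyset$,
\item there is a continuous $f:\bbX\to X$ with $\bbG\subseteq(f\times f)^{-1}(G)$.
\end{enumerate}
\end{thm}

If $\xi\geq2$ or $X$ is zero-dimensional, then the first alternative says that $G$ has a $\bS_\xi$-measurable countable coloring, by the generalized reduction property \cite[22.16]{K95}.

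Finally, Theorem \ref{Main} fails for Wadge classes. Let $\check D_2(\bS_\xi)$ be the class of unions of a $\bS_\xi$ set and a $\bP_\xi$ set.

\begin{thm}\label{Wadge}
Let $1\leq\xi<\omega_1$ and $\Gamma=\check D_2(\bS_\xi)$. Every basis for the pairs of disjoint analytic sets that no $\Gamma\times\Gamma$ set separates has size at least $2^{\aleph_0}$.
\end{thm}

The three positive results come from one dichotomy, Theorem \ref{General}. Its least example is generated freely by three rules, each of which can be carried out in any space containing the obstruction. We need no representation theorem, because we never have to describe all the points of the example. The use of Louveau's topologies \cite{Lo80} on projections of $\Sigma^1_1$ sets follows \cite{LZ14,Z14,L19}. The main rule is a back-and-forth step, of the kind found in Ash's labelling systems \cite{A86} and Steel's tagged trees \cite{S78}. Lemma \ref{transfer} plays the role of the untagging lemma of \cite{GLTZ26}.

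Section \ref{first} introduces a game describing the obstructions. Section \ref{top} characterizes separability by a box and contains the effective lemmas. The general dichotomy is proved in Section \ref{least}, and each of the remaining sections deals with one kind of separating set.

\section{First results}\label{first}

Fix $1\leq d<\omega$ and nonzero countable ordinals $\xi_0,\dots,\xi_{d-1}$. A \textbf{frame} on Polish spaces $(X_e)_{e<d}$ is a sequence $\cU=(\cU_e)_{e<d}$, where $\cU_e$ is a countable family of $\bS_{\xi_e}$ subsets of $X_e$ and $X_e\in\cU_e$.

\begin{defi}
A \textbf{pattern} is a finite rooted tree $T$ together with:
\begin{enumerate}
\item pairwise disjoint nonempty finite sets $I_t$, for $t\in T$, whose elements are called \textbf{places},
\item a \textbf{sort} $e(i)<d$ for each place $i$, every sort being used,
\item a partial map $\lambda$ on places such that, if $i\in I_t\cap\dom\lambda$, then $\lambda(i)$ has the same sort as $i$ and belongs to $J_t:=\bigcup_{s<t}I_s$. We say that $i$ is \textbf{linked} to $\lambda(i)$.
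\end{enumerate}
A \textbf{structure} $M$ for $T$ consists of Polish spaces $X_e$, $e<d$, and analytic sets $R_t\subseteq X^t:=\prod_{i\in I_t}X_{e(i)}$, $t\in T$. A \textbf{homomorphism} from $M$ to $M'$ is a sequence of continuous maps $f_e:X_e\to X'_e$ such that $\prod_{i\in I_t}f_{e(i)}$ sends $R_t$ into $R'_t$, for each $t$.
\end{defi}

A structure $M$ and a frame $\cU$ define a finite game. The play starts at the root, and goes as follows at a node $t$.
\begin{itemize}
\item Player I picks $x\in R_t$ such that $x_i\in U_{\lambda(i)}$ for all $i\in I_t\cap\dom\lambda$. She loses if there is no such point. If she has moved and $t$ is terminal, she wins.
\item Otherwise, Player II picks a set $U_i\in\cU_{e(i)}$ containing $x_i$ for each $i\in I_t$, and an immediate successor of $t$ at which the play continues.
\end{itemize}
We say that $M$ \textbf{satisfies} $T$ if Player I has a winning strategy for every frame. For example, take two nodes with one place each, the upper place being linked to the lower one, and put $A$ at the root and $B$ above it. This structure satisfies the pattern exactly when no $\bS_{\xi_0}$ set separates $A$ from $B$.

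\begin{lem}\label{hom}
If $M$ satisfies $T$ and there is a homomorphism from $M$ to $M'$, then $M'$ satisfies $T$.
\end{lem}
\begin{proof}
The preimages of the members of a frame for $M'$ form a frame for $M$. Player I follows a winning strategy for the latter. She plays the images of the points it gives, and reads each answer of Player II as its preimage.
\end{proof}

The next standard fact is only needed to make our examples Borel.

\begin{lem}\label{borel}
If $p:Z\to X$ is a continuous map between Polish spaces, then there is a Borel set $R\subseteq p[Z]$ such that $p^{-1}(R)$ is comeager.
\end{lem}
\begin{proof}
Let $\mathcal I$ be the $\sigma$-ideal generated by the Borel sets with meager preimage, and $\mathcal S$ be the $\sigma$-algebra of sets that are Borel modulo $\mathcal I$. Any disjoint family of Borel sets outside $\mathcal I$ is countable. Given $E\subseteq X$, remove from $X$ a maximal such family made of sets disjoint from $E$. This leaves a Borel set $\hat E\supseteq E$ such that every member of $\mathcal S$ contained in $\hat E\setminus E$ is in $\mathcal I$. By the Szpilrajn-Marczewski theorem \cite[29.13]{K95}, the existence of these covers implies that $\mathcal S$ is closed under the Souslin operation. So $p[Z]\in\mathcal S$, which gives a Borel $R\subseteq p[Z]$ with $p[Z]\setminus R\in\mathcal I$.
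\end{proof}

\section{Topological characterizations}\label{top}

Let $\Gamma_e$ be a Borel class of rank $\xi_e$, for $e<d$. Let $K$ be the set of $e$ such that $\Gamma_e$ is not multiplicative, and $k:=|K|$. Given a tuple $((X_e),A,B)$ and a frame $\cU$, put $P_e:=\Pi_e[A]$ and
\[P_e^{\cU}:=\begin{cases}P_e&\text{if $\Gamma_e$ is additive,}\\
X_e\setminus\bigcup\{U\in\cU_e\mid U\cap P_e=\emptyset\}&\text{otherwise.}\end{cases}\]
For a bijection $\pi:k\to K$, let $\Phi_\pi(\cU)$ be the statement
\begin{multline*}
\exists x_0\in P^{\cU}_{\pi(0)}\ \forall U_{\pi(0)}\ni x_0\ \cdots\ \exists x_{k-1}\in P^{\cU}_{\pi(k-1)}\ \forall U_{\pi(k-1)}\ni x_{k-1}\\
B\cap\Big(\prod_{e\in K}U_e\times\prod_{e\notin K}P_e^{\cU}\Big)\neq\emptyset,
\end{multline*}
where $U_e$ ranges over $\cU_e$. Enlarging the frame makes this statement stronger. The following lemma extends \cite[Lemma 3.4]{Z14}, which concerns two additive classes.

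\begin{lem}\label{box}
Assume that $X_e$ is zero-dimensional whenever $\Gamma_e=\bD_1$. The following are equivalent:
\begin{enumerate}
\item $A$ is not separable from $B$ by a $\Gamma_0\times\dots\times\Gamma_{d-1}$ set,
\item there is $\pi$ such that $\Phi_\pi(\cU)$ holds for every frame $\cU$.
\end{enumerate}
\end{lem}
\begin{proof}
$(2\Rightarrow1)$. Suppose that $\prod C_e$ separates $A$ from $B$, with $C_e\in\Gamma_e$. Let $\cU_e$ consist of $X_e$ and of those of $C_e,\neg C_e$ that are $\bS_{\xi_e}$. Then $P_e^{\cU}\subseteq C_e$ for all $e$, and the choices $U_e=C_e$, for $e\in K$, refute every $\Phi_\pi(\cU)$.

$(1\Rightarrow2)$. Suppose that each $\Phi_\pi$ fails for some frame. Then they all fail for one frame $\cU$, and we may assume that each $\cU_e$ is closed under finite intersections. Call a family $U=(U_e)_{e\in L}$, with $L\subseteq K$ and $U_e\in\cU_e$, \emph{good} if, for every enumeration $e_0,\dots,e_{q-1}$ of $K\setminus L$,
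\begin{multline*}
\forall x_0\in P^{\cU}_{e_0}\ \exists U_{e_0}\ni x_0\ \cdots\ \forall x_{q-1}\in P^{\cU}_{e_{q-1}}\ \exists U_{e_{q-1}}\ni x_{q-1}\\
B\cap\Big(\prod_{e\in K}U_e\times\prod_{e\notin K}P_e^{\cU}\Big)=\emptyset.
\end{multline*}
The empty family is good. Let $U$ be good, $e\in K\setminus L$ and $x\in P_e^{\cU}$. Each enumeration beginning with $e$ provides a set $U_e\ni x$, and the intersection of these finitely many sets extends $U$ to a good family with domain $L\cup\{e\}$.

List the good families as $(U^m)_{m\in\omega}$, possibly with repetitions, $U^0$ being empty. For $e\in K$ and $x\in P^{\cU}_e$, choose integers $0=n_0(e,x)\leq\dots\leq n_k(e,x)$ as follows. Whenever $l<k$, $m\leq n_l(e,x)$ and $e\notin\dom U^m$, there must be $m'\leq n_{l+1}(e,x)$ such that $U^{m'}$ extends $U^m$, has domain $\dom U^m\cup\{e\}$, and $x\in U_e^{m'}$. Put
\[O(e,x):=\bigcap\{U_e^m\mid m\leq n_k(e,x),\ e\in\dom U^m,\ x\in U^m_e\}\in\cU_e\]
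and $C_e:=\bigcup_{x\in P_e^{\cU}}O(e,x)$. As $\cU_e$ is countable, $C_e$ is a $\bS_{\xi_e}$ set containing $P_e^{\cU}$.

We claim that $\prod_{e\in K}C_e\times\prod_{e\notin K}P_e^{\cU}$ misses $B$. Fix $x_e\in P_e^{\cU}$ for $e\in K$. We find $m_0=0,m_1,\dots,m_k$ such that the domain $L_l$ of $U^{m_l}$ has $l$ elements, $O(e,x_e)\subseteq U_e^{m_l}$ for $e\in L_l$, and $m_l\leq n_l(e,x_e)$ for $e\in K\setminus L_l$. Given $m_l$, choose $e\in K\setminus L_l$ for which $n_{l+1}(e,x_e)$ is least, and let $m_{l+1}$ be the integer $m'$ associated with $m_l$, $e$ and $x_e$. The three requirements are preserved. In the end $\prod_{e\in K}O(e,x_e)\subseteq\prod_{e\in K}U_e^{m_k}$, and the claim follows because $U^{m_k}$ is good.

If $\Gamma_e$ is not additive, then $P_e^{\cU}$ is $\bP_{\xi_e}$. If $\Gamma_e$ is ambiguous, the separation property of $\bP_{\xi_e}$ \cite[22.16]{K95} lets us replace $C_e$ by a $\bD_{\xi_e}$ set between $P_e^{\cU}$ and $C_e$. So $A$ is separable from $B$.
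\end{proof}

We turn to the effective theory, for which we refer to \cite{M80}. Let $X$ be a recursively presented Polish space and $1\leq\zeta<\omega_1^{CK}$. We use four known facts, all of which relativize.
\begin{enumerate}
\item[(F1)] If a $\Sigma^1_1$ set is separable from another by a $\bS_\zeta$ set, then it is separable from it by a $\Delta^1_1\cap\bS_\zeta$ set \cite[Theorems A and B]{Lo80}.
\item[(F2)] There are a $\Pi^1_1$ set $D_\zeta\subseteq\omega$, a $\Pi^1_1$ set $C^+\subseteq\omega\times X$ and a $\Sigma^1_1$ set $C^-\subseteq\omega\times X$ such that $C_n^+=C_n^-$ for $n\in D_\zeta$, and these sections are exactly the $\Delta^1_1\cap\bS_\zeta$ subsets of $X$ (\cite[Proposition 1.4 and Theorem A]{Lo80}; see also \cite[Section 2]{LZ14}).
\item[(F3)] Let $\Psi$ be a family of subsets of $X$ such that $\{y\mid S_y\in\Psi\}$ is $\Pi^1_1$ whenever $Y$ is recursively presented and $S\subseteq Y\times X$ is $\Sigma^1_1$. Then each $\Sigma^1_1$ set in $\Psi$ has a $\Delta^1_1$ superset in $\Psi$. This is the first reflection theorem; see \cite{HMS88}.
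\item[(F4)] There is a $\Sigma^1_1$ set $\Omega_X$ meeting every nonempty $\Sigma^1_1$ set, on which the Gandy-Harrington topology is Polish and the $\Sigma^1_1$ sets are clopen; see \cite[Section 2.2]{L19}. We fix a complete compatible metric on it, and write $\operatorname{diam}_{GH}$ for the diameter.
\end{enumerate}

For $S\subseteq X$, let $\cl_\zeta(S)$ be the complement of the union of the $\Delta^1_1\cap\bS_\zeta$ sets disjoint from $S$. When $S$ is $\Sigma^1_1$, this is its closure in Louveau's topology of level $\zeta$. We also put $\cl_0(S):=X$.

\begin{lem}\label{closure} (Louveau)
Let $S$ be $\Sigma^1_1$ and $1\leq\zeta<\omega_1^{CK}$. Then $\cl_\zeta(S)$ is a $\Sigma^1_1\cap\bP_\zeta$ superset of $S$, and each $\Sigma^1_1\cap\bS_\zeta$ set meeting $\cl_\zeta(S)$ meets $S$.
\end{lem}
\begin{proof}
The complement of $\cl_\zeta(S)$ is a countable union of $\bS_\zeta$ sets, and is $\Pi^1_1$ by (F2). By (F1), it contains every $\Sigma^1_1\cap\bS_\zeta$ set disjoint from $S$.
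\end{proof}

Now let $M$ be a structure for a pattern $T$, with $X_e$ recursively presented, $R_t\in\Sigma^1_1$ and $\xi_e<\omega_1^{CK}$. Let $t\in T$, and let $\vec U=(U_j)_{j\in J_t}$ with $U_j\subseteq X_{e(j)}$. Starting from the terminal nodes, define $Q_t(\vec U)$ to be the set of $x\in R_t$ such that:
\begin{enumerate}
\item[(a)] $x_i\in U_{\lambda(i)}$ for all $i\in I_t\cap\dom\lambda$,
\item[(b)] $Q_{t'}(\vec U,(U_i)_{i\in I_t})\neq\emptyset$ for each immediate successor $t'$ of $t$ and all $\Delta^1_1\cap\bS_{\xi_{e(i)}}$ sets $U_i\ni x_i$, $i\in I_t$.
\end{enumerate}
This set increases with each $U_j$. It is the set of winning moves of Player I for the frame of all $\Delta^1_1\cap\bS_{\xi_e}$ sets. In particular, if $M$ satisfies $T$ and $r$ is the root, then $Q_r\neq\emptyset$.

\begin{lem}\label{winning}
Assume that the sets in $\vec U$ are $\Sigma^1_1$. Then $Q_t(\vec U)$ is $\Sigma^1_1$, and its points satisfy (b) for all $\Sigma^1_1\cap\bS_{\xi_{e(i)}}$ sets $U_i\ni x_i$.
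\end{lem}
\begin{proof}
We show, starting from the terminal nodes, that ``$x\in Q_t(\vec U_y)$'' is $\Sigma^1_1$ in $(x,y)$ if the sets in $\vec U_y$ are the sections at $y$ of $\Sigma^1_1$ sets. By (F2), condition (b) says that for each $t'$ and each $(n_i)\in\omega^{I_t}$,
\[\forall i\in I_t\ (n_i\in D_{\xi_{e(i)}}\wedge x_i\in C^+_{n_i})\ \Rightarrow\ \exists x'\ x'\in Q_{t'}(\vec U_y,(C^-_{n_i})_{i\in I_t}).\]
The premise is $\Pi^1_1$ and the conclusion is $\Sigma^1_1$, as required.

Suppose now that $x\in Q_t(\vec U)$, that the sets $U_i\ni x_i$ are $\Sigma^1_1\cap\bS_{\xi_{e(i)}}$, and that $Q_{t'}(\vec U,(U_i))=\emptyset$. Fix $i\in I_t$. By the previous paragraph, (F3) applies to this emptiness as a property of $U_i$. So it persists for some $\Delta^1_1$ set $U_i'\supseteq U_i$. Since $U_i$ separates itself from $\neg U'_i$, (F1) gives a $\Delta^1_1\cap\bS_{\xi_{e(i)}}$ set between $U_i$ and $U'_i$. We may replace $U_i$ by this set. Doing so for each $i$ in turn contradicts (b).
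\end{proof}

\section{The least structure satisfying a pattern}\label{least}

Fix a pattern $T$. We define a countable set of formal objects called \textbf{conditions}. Each condition $c$ has a \textbf{type} $t\in T$, and \textbf{vertices} $(c,i)$ for $i\in I_t$. The sort of $(c,i)$ is $e(i)$. A \textbf{pointer} of sort $e$ is a pair $(w,\zeta)$, where $w$ is a vertex of sort $e$ and $\zeta<\xi_e$. A condition $c$ of type $t$ comes with the following data:
\begin{itemize}
\item at most one \textbf{parent}, which is an earlier condition,
\item for each vertex of $c$, at most one pointer, of the same sort,
\item a \textbf{history} $(h_j)_{j\in J_t}$, where $h_j$ is a pointer of sort $e(j)$.
\end{itemize}
A condition with a parent has the type and the history of its parent. We write $b\leq a$ if $a$ is obtained from $b$ by taking parents zero or more times.

We start with one condition $c_\emptyset$, whose type is the root and which has no parent and no pointers. We then close under the rules below in $\omega$ stages. Each rule, with each choice of its data, creates one new condition $c'$.
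\begin{enumerate}
\item[(R1)] The data are a condition $c$ of type $t$, an immediate successor $t'$ of $t$, and ordinals $\zeta_i<\xi_{e(i)}$ for $i\in I_t$. Then $c'$ has type $t'$ and no parent. Its history $h$ extends that of $c$ by $h_i:=((c,i),\zeta_i)$, $i\in I_t$. For $i\in I_{t'}$, the vertex $(c',i)$ has pointer $h_{\lambda(i)}$ if $i\in\dom\lambda$, and no pointer otherwise.
\item[(R2)] The datum is a condition $c$. Then $c'$ has parent $c$, and each $(c',i)$ has pointer $((c,i),0)$.
\item[(R3)] The data are a vertex $(a,j)$ having a pointer $((c,i),\zeta)$, a condition $b\leq a$, and an ordinal $\zeta'<\zeta$. Then $c'$ has parent $c$, and $(c',i)$ has pointer $((b,j),\zeta')$. Each other vertex $(c',i')$ has pointer $((c,i'),0)$.
\end{enumerate}

If a vertex $v$ has pointer $(w,\zeta)$, we put $v^*:=w$. This is a vertex of an earlier condition, so the vertices of each sort form a forest in which $v^*$ is the immediate predecessor of $v$. Let $\prec$ be the strict order of this forest.

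\begin{lem}\label{chain}
If $c$ is the parent of $c'$, then $(c,i)\prec(c',i)$ for every place $i$ of their type.
\end{lem}
\begin{proof}
We argue by induction on the stage of $c'$. We have $(c',i)^*=(c,i)$, except for the distinguished place in (R3). In that case the induction hypothesis gives $(c,i)=(a,j)^*\prec(a,j)\preceq(b,j)=(c',i)^*$.
\end{proof}

Let $\bbX_e$ be the set of sequences $(v_n)_{n\in\omega}$ of vertices of sort $e$ such that $v_0$ has no pointer and $v_{n+1}^*=v_n$. Let $Z_t$ be the set of sequences $(z_n)_{n\in\omega}$ of conditions of type $t$ such that $z_0$ has no parent and $z_n$ is the parent of $z_{n+1}$. These are closed subsets of powers of countable discrete sets, hence zero-dimensional Polish spaces. Their basic clopen sets are the set $N_v$ of sequences through a vertex $v$, and the set $[c]$ of sequences through a condition $c$. By (R2), $[c]\neq\emptyset$.

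Let $z\in Z_t$ and $i\in I_t$. By Lemma \ref{chain}, there is a unique $p_i(z)\in\bbX_{e(i)}$ passing through all the vertices $(z_n,i)$. The sets $N_{(z_n,i)}$ form a neighborhood basis at $p_i(z)$, and $p_i$ maps $[c]$ into $N_{(c,i)}$. So $p^t:=(p_i)_{i\in I_t}$ is continuous on $Z_t$. By Lemma \ref{borel}, we can fix a Borel set $\bbR_t\subseteq p^t[Z_t]$ whose preimage is comeager in $Z_t$. Put
\[\bbM_T:=\big((\bbX_e)_{e<d},(\bbR_t)_{t\in T}\big).\]

We say that a vertex $(c,i)$ \textbf{forces} a set $U\subseteq\bbX_{e(i)}$ if $p_i^{-1}(U)$ is comeager in $[c]$. A pointer $(w,\zeta)$ \textbf{secures} $U$ if either $\zeta=0$ and $N_w\subseteq U$, or $\zeta\geq1$ and $w$ forces some $\bP_\zeta$ subset of $U$. Note that if $((c,i),\zeta)$ secures $U$ and $b\leq c$, then $((b,i),\zeta)$ secures $U$.

\begin{lem}\label{dense}
Let $(c,i)$ be a vertex, $1\leq\xi\leq\xi_{e(i)}$ and $U\in\bS_\xi(\bbX_{e(i)})$. If $p_i^{-1}(U)$ is not meager in $[c]$, then there are $b\leq c$ and $\zeta<\xi$ such that $((b,i),\zeta)$ secures $U$.
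\end{lem}
\begin{proof}
If $\xi=1$, pick $z\in[c]$ with $p_i(z)\in U$, and take $b:=z_n$ for $n$ large enough. If $\xi\geq2$, then $U$ is a countable union of sets in $\bigcup_{1\leq\zeta<\xi}\bP_\zeta$. The preimage of one of them is not meager in $[c]$, so it is comeager in some $[b]$ with $b\leq c$.
\end{proof}

\begin{lem}\label{transfer}
If the pointer of a vertex $v$ secures $U$, then $v$ forces $U$.
\end{lem}
\begin{proof}
Let $v=(a,j)$ have pointer $(w,\zeta)$, with $w=(c,i)$. We argue by induction on $\zeta$, for all $v$ and $U$. If $\zeta=0$, then $p_j$ maps $[a]$ into $N_v\subseteq N_w\subseteq U$.

If $\zeta\geq1$, we may assume that $U$ is $\bP_\zeta$ and that $w$ forces $U$. Suppose that $v$ does not force $U$. Lemma \ref{dense} gives $b\leq a$ and $\zeta'<\zeta$ such that $((b,j),\zeta')$ secures $\neg U$. By (R3), this is the pointer of $(c',i)$ for some $c'\leq c$. By the induction hypothesis, $(c',i)$ forces $\neg U$. It also forces $U$, since $[c']\subseteq[c]$. This contradicts the Baire category theorem.
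\end{proof}

\begin{Pro}\label{satisfies}
The structure $\bbM_T$ satisfies $T$.
\end{Pro}
\begin{proof}
Fix a frame $\cU$. Call $z\in Z_t$ \emph{generic} if $p^t(z)\in\bbR_t$ and, whenever $i\in I_t$ and $p_i(z)\in U\in\cU_{e(i)}$, some pointer $((z_n,i),\zeta)$ secures $U$. For fixed $i$ and $U$, the set of $z$ violating the latter requirement is Borel. By Lemma \ref{dense}, it is not comeager in any $[c]$, so it is meager. Hence the generic points are comeager in $Z_t$.

At a node $t$, Player I keeps a condition $c$ of type $t$ without parent, whose history $h$ is such that $h_j$ secures $U_j$ for all $j\in J_t$. She starts with $c_\emptyset$. If $i\in I_t\cap\dom\lambda$, then $(c,i)$ has pointer $h_{\lambda(i)}$, so it forces $U_{\lambda(i)}$ by Lemma \ref{transfer}. Thus there is a generic $z\in[c]$ such that $p^t(z)$ is a legal move, and she plays it.

Suppose that Player II answers with $(U_i)_{i\in I_t}$ and $t'$. For $n$ large enough, there are ordinals $\zeta_i<\xi_{e(i)}$ such that $((z_n,i),\zeta_i)$ secures $U_i$ for all $i\in I_t$. As $z_n$ has the same history as $c$, rule (R1) applied to $z_n$, $t'$ and $(\zeta_i)$ gives a suitable condition of type $t'$. So Player I can always move.
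\end{proof}

\begin{thm}\label{General}
Let $T$ be a pattern and $M$ be a structure for $T$. The following are equivalent:
\begin{enumerate}
\item $M$ satisfies $T$,
\item there is a homomorphism from $\bbM_T$ to $M$.
\end{enumerate}
\end{thm}
\begin{proof}
$(2\Rightarrow1)$. Apply Proposition \ref{satisfies} and Lemma \ref{hom}.

$(1\Rightarrow2)$. By relativization, we may assume that the $X_e$ are recursively presented, that the $R_t$ are $\Sigma^1_1$, and that $\xi_e<\omega_1^{CK}$. We construct:
\begin{enumerate}
\item[i.] a nonempty $\Sigma^1_1$ set $V_c\subseteq\Omega_{X^t}$ for each condition $c$ of type $t$,
\item[ii.] a $\Sigma^0_1$ set $O_v\subseteq X_e$ for each vertex $v$ of sort $e$.
\end{enumerate}
For $v=(c,i)$, put $S_v:=\Pi_i[V_c]$. For a pointer $(w,\zeta)$, put
\[H(w,\zeta):=O_w\cap\cl_\zeta(S_w).\]
Let $|v|$ be the number of $\prec$-predecessors of $v$, and $|c|$ be the number of proper ancestors of $c$. We require the following.
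\begin{enumerate}
\item[(1)] If $c$ has type $t$ and history $h$, then $V_c\subseteq Q_t\big((H(h_j))_{j\in J_t}\big)$.
\item[(2)] If $c$ is the parent of $c'$, then $V_{c'}\subseteq V_c$.
\item[(3)] If $v$ has pointer $(w,\zeta)$, then $S_v\subseteq H(w,\zeta)$.
\item[(4)] $S_v\subseteq O_v$, and $\overline{O_v}\subseteq O_{v^*}$ if $v$ has a pointer.
\item[(5)] $\operatorname{diam}(O_v)\leq2^{-|v|}$ and $\operatorname{diam}_{GH}(V_c)\leq2^{-|c|}$.
\end{enumerate}

Assume that this is done. For $\beta=(v_n)\in\bbX_e$, conditions (4) and (5) allow us to define $f_e(\beta)$ as the unique point of $\bigcap_nO_{v_n}$. The map $f_e$ is continuous, since it sends $N_v$ into $O_v$. Let $z\in Z_t$. By (2), (5) and (F4), $\bigcap_nV_{z_n}$ contains a point $x$, and $x\in R_t$ by (1). For each $i\in I_t$ and each $n$, both $x_i$ and $f_{e(i)}(p_i(z))$ are in $O_{(z_n,i)}$. So they are equal. Since $\bbR_t\subseteq p^t[Z_t]$, the maps $f_e$ form a homomorphism.

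We now do the construction, by induction on the stage. A set is never changed once it has been chosen. By (4) and Lemma \ref{closure}, each $H(w,\zeta)$ already defined is a $\Sigma^1_1\cap\bS_{\zeta+1}$ set containing $S_w$.

Let $c'$ be a new condition. It is enough to find a nonempty $\Sigma^1_1$ set $V$ satisfying (1)--(3) in place of $V_{c'}$. Indeed, we can then pick $x\in V\cap\Omega$. If $(c',i)$ has pointer $(w,\zeta)$, then $x_i\in O_w$ by (3). So there are $\Sigma^0_1$ neighborhoods $O_{(c',i)}$ of the points $x_i$, and a $\Sigma^1_1$ neighborhood $V_{c'}\subseteq V\cap\Omega\cap\prod_iO_{(c',i)}$ of $x$, small enough for (4) and (5).

If $c'=c_\emptyset$, take $V:=Q_r$, where $r$ is the root. It is nonempty because $M$ satisfies $T$, and $\Sigma^1_1$ by Lemma \ref{winning}. In the other cases we use the notation of the rules.

Suppose that $c'$ comes from (R1) and has history $h$. Pick $x\in V_c$. For $i\in I_t$, the set $H(h_i)=H((c,i),\zeta_i)$ is $\Sigma^1_1\cap\bS_{\xi_{e(i)}}$ and contains $x_i$. By (1) for $c$ and Lemma \ref{winning},
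\[V:=Q_{t'}\big((H(h_j))_{j\in J_{t'}}\big)\]
is a nonempty $\Sigma^1_1$ set. It satisfies (3) by clause (a) in the definition of $Q_{t'}$.

If $c'$ comes from (R2), take $V:=V_c$.

Finally, suppose that $c'$ comes from (R3). By (2) and (3),
\[\emptyset\neq S_{(b,j)}\subseteq S_{(a,j)}\subseteq\cl_\zeta(S_{(c,i)}).\]
The set $H((b,j),\zeta')$ contains $S_{(b,j)}$, and is $\Sigma^1_1\cap\bS_\zeta$ because $\zeta'<\zeta$. By Lemma \ref{closure}, it meets $S_{(c,i)}$. Therefore
\[V:=\{x\in V_c\mid x_i\in H((b,j),\zeta')\}\]
is a nonempty $\Sigma^1_1$ set. It satisfies (2), and also (1) since $c'$ has the history of $c$. Condition (3) holds at the place $i$ by the definition of $V$. It holds at the other places $i'$ because $S_{(c,i')}\subseteq O_{(c,i')}=H((c,i'),0)$.
\end{proof}

\section{Separation by a $\Gamma_0\times\dots\times\Gamma_{d-1}$ set}

We use the notation of Lemma \ref{box}. For each bijection $\pi:k\to K$, we define a pattern $T_\pi$. Some of its nodes are labelled $A$ or $B$, and these have $d$ places, one of each sort. To \emph{attach a witness} to a place $i\in I_t$ means to add a terminal immediate successor of $t$, labelled $A$, whose place of sort $e(i)$ is linked to $i$. We start from a chain $t_0<\dots<t_k$.
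\begin{enumerate}
\item If $l<k$ and $\Gamma_{\pi(l)}$ is additive, then $t_l$ is labelled $A$. We call $i_l$ its place of sort $\pi(l)$.
\item If $l<k$ and $\Gamma_{\pi(l)}$ is ambiguous, then $t_l$ has no label and a single place $i_l$, of sort $\pi(l)$. We attach a witness to $i_l$.
\item The node $t_k$ is labelled $B$. For $l<k$, its place of sort $\pi(l)$ is linked to $i_l$. We attach a witness to each of its other places.
\end{enumerate}
There are no other links. A tuple $\cX=((X_e),A,B)$ becomes a structure for $T_\pi$ if we put $A$ and $B$ at the nodes with these labels, and the whole space $X_{\pi(l)}$ at an unlabelled node $t_l$.

Fix a frame $\cU$. If a place $i$ has a witness, then Player II can win by moving to that witness exactly when $x_i\notin P^{\cU}_{e(i)}$. At a node $t_l$ labelled $A$, only the coordinate $i_l$ matters later, and it ranges over $P_{\pi(l)}$. Hence Player I has a winning strategy exactly when $\Phi_\pi(\cU)$ holds.

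Let $\cE_\pi:=((\bbX_e),\bbA,\bbB)$, where the spaces are those of $\bbM_{T_\pi}$, the set $\bbA$ is the union of the $\bbR_t$ over the nodes labelled $A$, and $\bbB:=\bbR_{t_k}$. The maps witnessing $\cE_\pi\leq\cX$ are exactly the homomorphisms from $\bbM_{T_\pi}$ to the structure given by $\cX$. By Theorem \ref{General},
\begin{equation}\label{key}
\cE_\pi\leq\cX\iff\text{$\cX$ satisfies $\Phi_\pi(\cU)$ for every frame $\cU$.}
\end{equation}

\begin{Pro}\label{antichain}
If $\pi'\neq\pi$, then $\cE_{\pi'}\not\leq\cE_\pi$.
\end{Pro}
\begin{proof}
We find a tuple above $\cE_\pi$ and not above $\cE_{\pi'}$. After reordering the coordinates, $K=k\geq2$ and $\pi$ is the identity. For $e<k$, fix $S_e\in\bP_{\xi_e}(2^\omega)\setminus\bS_{\xi_e}$, and write $\neg S_e=\bigcup_mE_{e,m}$ with $E_{e,m}\in\bD_{\xi_e}$. Put $X_e:=\omega\times2^\omega$ and $P_e:=\omega\times S_e$. For $e\geq k$, let $X_e=P_e$ be a singleton. Let $A:=\prod_eP_e$. Let $B$ be the set of points whose coordinates $(m_e,\alpha_e)$, $e<k$, satisfy
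\[\alpha_e\in E_{e,m_{e+1}}\ \text{ for }e<k-1,\qquad\alpha_{k-1}\notin S_{k-1}.\]

Let $\cU$ be a frame, and put $m_0:=0$. Suppose that $e<k$ and that $m_e$ is given. Since $S_e\notin\bS_{\xi_e}$, there is $x_e\in\{m_e\}\times S_e$ such that every $U_e\in\cU_e$ containing $x_e$ meets $\{m_e\}\times\neg S_e$. Given such a $U_e$, pick $(m_e,\alpha_e)\in U_e$ with $\alpha_e\notin S_e$, and then $m_{e+1}$ with $\alpha_e\in E_{e,m_{e+1}}$. The points $(m_e,\alpha_e)$ determine an element of $B$. So $\Phi_\pi(\cU)$ holds.

Now let $\cU$ be a frame such that, for all $e<k$ and $m\in\omega$, the sets $\omega\times\neg S_e$, $\{m\}\times2^\omega$ and $\omega\times\neg E_{e,m}$ are in $\cU_e$. Then $P_e^{\cU}=P_e$. As $\pi'$ is not the identity, it lists $e+1$ before $e$ for some $e<k-1$. If the point chosen in $P_{e+1}$ is $(m,\alpha)$, answer $U_{e+1}:=\{m\}\times2^\omega$, and later $U_e:=\omega\times\neg E_{e,m}\supseteq P_e$. The resulting box misses $B$, so $\Phi_{\pi'}(\cU)$ fails. We conclude by (\ref{key}).
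\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Let $\mathcal C$ be the set of the $k!$ tuples $\cE_\pi$. The dichotomy follows from Lemma \ref{box} and (\ref{key}), and $\mathcal C$ is an antichain by Proposition \ref{antichain}. The sets $\bbA,\bbB$ are Borel. To see that they are disjoint, take $X_e=2$, $A=\{0^d,1^d\}$ and $B=\{01^{d-1}\}$. Since $\emptyset\neq B\subseteq\prod_eP_e$, every $\Phi_\pi(\cU)$ holds. So each $\cE_\pi$ is below a tuple made of disjoint sets.

Each $\cE_\pi$ is non-separable, being above itself. So any basis contains some $\cX_\pi\leq\cE_\pi$. In turn $\cE_{\pi'}\leq\cX_\pi$ for some $\pi'$, and $\pi'=\pi$ by Proposition \ref{antichain}. Thus $\cX_\pi$ is equivalent to $\cE_\pi$, and the $k!$ tuples $\cX_\pi$ are distinct.
\end{proof}

The last argument also shows that the antichain basis is unique up to equivalence.

\section{Separation by a $(\bS_\xi\times\bS_\eta)_\sigma$ set, and colorings}

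Both results of this section use a tree with two nodes $0<1$.

\begin{proof}[Proof of Theorem \ref{Unions}]
Let $d=2$, $\xi_0=\xi$ and $\xi_1=\eta$. Each node has one place of each sort, and each place of the node $1$ is linked to the place of the root having the same sort. Consider the structure with spaces $X,Y$, and $R_0=A$, $R_1=B$. Player I wins for a frame $\cU$ exactly when some point of $A$ lies in no rectangle of $\cU_0\times\cU_1$ disjoint from $B$. So the structure satisfies the pattern exactly when $A$ is not separable from $B$ by a $(\bS_\xi\times\bS_\eta)_\sigma$ set. By Theorem \ref{General}, the dichotomy holds with $(\bbX,\bbY,\bbA,\bbB):=(\bbX_0,\bbX_1,\bbR_0,\bbR_1)$.

The diagonal of $2^\omega$ is not a countable union of rectangles. So our example is below the pair formed by the diagonal and its complement, and $\bbA\cap\bbB=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Colors}]
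Let $d=1$ and $\xi_0=\xi$. The root has one place, and the node $1$ has two places, both linked to it. Consider the structure with space $X$, and $R_0=X$, $R_1=G$. Player I wins for a frame $\cU$ exactly when some point of $X$ lies in no $U\in\cU_0$ with $G\cap U^2=\emptyset$. So the structure satisfies the pattern exactly when the first alternative fails.

Put $\bbX:=\bbX_0$ and $\bbG:=\bbR_1$. As $R_0=X$, a homomorphism from $\bbM_T$ to our structure is just a continuous $f:\bbX\to X$ with $\bbG\subseteq(f\times f)^{-1}(G)$. So Theorem \ref{General} gives the dichotomy. Applying it to the relation $\neq$ on $2^\omega$ shows that $\bbG$ is irreflexive.
\end{proof}

With more places, the same proofs apply to countable unions of $\bS_{\xi_0}\times\dots\times\bS_{\xi_{d-1}}$ sets, and to colorings of analytic hypergraphs of finite arity.

\section{Separation by a $\check D_2(\bS_\xi)\times\check D_2(\bS_\xi)$ set}

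Let $\Gamma:=\check D_2(\bS_\xi)$. This class is not closed under intersections, so a side of a separating rectangle may have to choose between two options. We use such choices to code a problem on irrational rotations, in the spirit of Laczkovich's closed graph without measurable matching \cite{La88}.

The class $\Gamma$ is not self-dual on $2^\omega$ \cite[22.26]{K95}. So there are $S_0\in\bP_\xi(2^\omega)$ and $S_1\in\bS_\xi(2^\omega)$ with $P:=S_0\cap S_1\notin\Gamma$. Replacing $S_1$ by $S_1\cup\neg S_0$, we may assume that $S_0\cup S_1=2^\omega$. Put $F_i:=S_i\setminus P$. Every set in $\Gamma$ containing $P$ meets $F_0$ or $F_1$.

Let $\theta\in(0,\frac12)$ be irrational. Let $Z_\theta$ be the circle $\mathbf R/\mathbf Z$ without the classes of the numbers in $\frac12\mathbf Z+\theta\mathbf Z$. It is a Polish space, invariant under $z\mapsto-z$ and $z\mapsto z\pm\theta$. For $z\in Z_\theta$, put $\varepsilon(z):=0$ if $z\in(0,\frac12)$, and $\varepsilon(z):=1$ otherwise. The map $\varepsilon$ is continuous and $\varepsilon(-z)=1-\varepsilon(z)$. Let $Z^+_\theta:=\varepsilon^{-1}(0)$, and let $|z|$ be the one of $z,-z$ which is in $Z_\theta^+$. Define
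\begin{align*}
X_\theta&:=Z_\theta^+\times2^\omega,& E(z)&:=\{|z|\}\times F_{\varepsilon(z)},\\
A_\theta&:=(Z_\theta^+\times P)^2,& B_\theta&:=\bigcup_{z\in Z_\theta}E(z)\times E(z+\theta).
\end{align*}
The sets $A_\theta,B_\theta$ are disjoint and Borel. Put $\cX_\theta:=(X_\theta,X_\theta,A_\theta,B_\theta)$.

\begin{lem}\label{rot1}
$A_\theta$ is not separable from $B_\theta$ by a $\Gamma\times\Gamma$ set.
\end{lem}
\begin{proof}
Suppose that $C\times C'\in\Gamma\times\Gamma$ separates them. The sets $L:=\{z\mid C\cap E(z)\neq\emptyset\}$ and $L':=\{z\mid C'\cap E(z)\neq\emptyset\}$ are analytic, hence Lebesgue measurable. The vertical sections of $C$ and $C'$ are in $\Gamma$ and contain $P$, so $L\cup(-L)=L'\cup(-L')=Z_\theta$. Moreover $L+\theta$ is disjoint from $L'$.

It follows that $L$ and $L'$ have measure $\frac12$ and that, modulo null sets, $-L=\neg L$ and $-L'=\neg L'=L+\theta$. Then $L'=(\neg L)+\theta=(-L)+\theta$, so $L+\theta=-L'=L-\theta$ modulo null sets. This contradicts the ergodicity of the rotation by $2\theta$.
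\end{proof}

\begin{lem}\label{rot2}
If $\theta\neq\theta'$ and $(X,Y,A,B)$ is below both $\cX_\theta$ and $\cX_{\theta'}$, then $A$ is separable from $B$ by a $\Gamma\times\Gamma$ set.
\end{lem}
\begin{proof}
Let $\tau:=(\theta,\theta')$ and $W:=\{(z,z')\in Z_\theta\times Z_{\theta'}\mid\varepsilon(z)=\varepsilon(z')\}$, a clopen symmetric set. Since $0<\theta<\frac12$, the sequence $(\varepsilon(z+n\theta))_{n\leq N}$ changes value $2N\theta+O(1)$ times, and similarly for $\theta'$. So for each $w\in W$ there is a least integer $a(w)\geq1$ such that $w+a(w)\tau\notin W$. The map $a$ is locally constant. Put
\[L:=\{w\in W\mid a(w)<a(-w)\text{, or }a(w)=a(-w)\text{ and }w\in Z_\theta^+\times Z_{\theta'}^+\}.\]
This set is clopen, and contains exactly one of $w,-w$ for each $w\in W$. If $w\in L$ and $w+\tau\in W$, then
\[a(w+\tau)=a(w)-1<a(-w)+1=a(-w-\tau),\]
so $w+\tau\in L$. Hence $L+\tau$ is disjoint from $-L$.

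For $N\in\{L,-L\}$, let $N_0:=N\cap(Z_\theta^+\times Z_{\theta'}^+)$ and $N_1:=(Z_\theta^+\times Z_{\theta'}^+)\setminus N$. Identify $X_\theta\times X_{\theta'}$ with $Z_\theta^+\times Z_{\theta'}^+\times(2^\omega)^2$, and put
\[C(N):=(N_0\times S_0^2)\cup(N_1\times S_1^2)\in\Gamma.\]
This set contains $Z_\theta^+\times Z_{\theta'}^+\times P^2$. If $N_i\times S_i^2$ meets $E(z)\times E(z')$, then $\varepsilon(z)=\varepsilon(z')=i$ and $(|z|,|z'|)\in N_i$. For both values of $i$, this implies that $(z,z')\in N$.

Let $(f,g)$ and $(f',g')$ be the two reductions. The rectangle
\[(f,f')^{-1}\big(C(L)\big)\times(g,g')^{-1}\big(C(-L)\big)\]
is in $\Gamma\times\Gamma$ and contains $A$. A point of $B$ in it would give $w\in L$ with $w+\tau\in-L$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Wadge}]
By Lemma \ref{rot1}, a basis has an element below each $\cX_\theta$. By Lemma \ref{rot2}, these elements are distinct for distinct values of $\theta$.
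\end{proof}

\end{document}
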